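\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Assumption}[Theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\PX}{\mathcal P_X}
\newcommand{\Lz}{\mathcal L_0(X)}
\newcommand{\tk}{\tau_{\mathcal K}}
\newcommand{\step}[1]{\smallskip\noindent\underline{\emph{Step #1.}}}

\title{$C_0$-sequentially continuous semigroups:\\ generation and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

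\begin{document}
\maketitle

\begin{abstract}
We characterize the generators of semigroups of sequentially continuous linear operators with continuous orbits on a locally convex space. No equicontinuity, no growth bound and no sequential completeness are assumed. For bounded semigroups on sequentially complete spaces, the result is a Hille--Yosida theorem in which equicontinuity of the powers of the resolvent is replaced by a condition on their upper limit at each fixed time. We also prove that a generator with sequentially dense domain always determines its semigroup. For $\pi$-semigroups, our conditions reduce to the usual norm bound and a compactness property of the powers of the resolvent. This identifies the Markov resolvents on a metric space that come from a stochastically continuous Feller transition function.

\vskip 5pt
\noindent\textbf{Keywords:} Hille--Yosida theorem, sequential continuity, $\pi$-semigroup, transition semigroup.

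\vskip 5pt
\noindent\textbf{AMS 2020 subject classification:} 47D06, 47D07, 46A03, 60J35.
\end{abstract}

\section{Introduction}

Our purpose is to decide which linear operators on a Hausdorff locally convex space $X$ generate a $C_0$-sequentially continuous semigroup, that is, a semigroup of sequentially continuous linear operators whose orbits are continuous.

Outside Banach spaces, generation theorems usually describe classes defined by some form of equicontinuity. On sequentially complete spaces they are known for equicontinuous semigroups (\cite[Ch.~IX]{Yosida}), for locally equicontinuous semigroups (\cite{Komura,Ouchi,Dembart}; see also \cite{Kraaij,Neklyudov}), and for sequentially equicontinuous semigroups (Federico and Rosestolato \cite{FR}). The last class covers, up to a rescaling, the bi-continuous semigroups of \cite{Kuhnemund}. The relations among these classes are studied in \cite{KS}. Locally complete spaces are treated in \cite{Teichmann} by means of smooth vectors. Other classes, defined through a second topology or a dual pair, are the subject of \cite{Komatsu,Jefferies,Clement,Kunze}.

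Let $J_n=\lambda_nR(\lambda_n,A)$, where $\lambda_n\to+\infty$. The generation theorem \cite[Theorem~3.38]{FR} requires $X$ to be sequentially complete and $x\mapsto\sup_{n,m}p(J_n^mx)$ to be sequentially continuous for each continuous seminorm $p$. Our starting point is that this supremum need only be finite. Sequential continuity is needed just for the smaller seminorms
\begin{equation}\label{eq:intro}
p_t(x)=\limsup_{n\to+\infty,\ m/\lambda_n\to t}p(J_n^mx),
\end{equation}
separately for each $t\in[0,1]$. In this form the condition is also necessary for every bounded $C_0$-sequentially continuous semigroup on such a space. Moreover, completeness can be replaced by the existence of weak cluster points. Finally, the operators $J_n^m$ can be replaced by approximate solutions of the recursion that defines them, and then no growth bound and no resolvent are needed.

The interest of dropping equicontinuity comes from Markov transition semigroups. With bounded pointwise convergence, as in the theory of $\pi$-semigroups \cite{Priola}, not even the translation semigroup is sequentially locally equicontinuous, and $C_b(\R)$ is not sequentially complete. It is pointed out in \cite[Subsections~3.8 and 4.3]{FR} that the methods of that paper give neither generation nor uniqueness for bounded $C_0$-sequentially continuous semigroups. We prove both, with or without boundedness.

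The contents are as follows. Section~\ref{sec:not} fixes the notation.

In Section~\ref{sec:main} we first show that the generator determines the semigroup (Theorem~\ref{th:unique}). We then introduce schemes and prove that stable schemes converge (Theorem~\ref{th:conv}). The two main results follow. Theorem~\ref{th:gen} characterizes all generators with sequentially dense domain, on an arbitrary space $X$. Theorem~\ref{th:HY} is the statement in terms of the resolvent described above. From them we recover the theorem of \cite{FR} and obtain its local version (Corollary~\ref{cor:local}). The section closes with examples on the scope and the sharpness of the results.

Section~\ref{sec:fun} gives a generation theorem for $\pi$-semigroups (Theorem~\ref{th:pi}). There, the density of the domain and the continuity of \eqref{eq:intro} follow from a compactness condition.

Section~\ref{sec:trans} applies this to Markov resolvents. It also shows that conditions on the first power of the resolvent do not suffice, even for contractions.

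\section{Notation}\label{sec:not}

\begin{enumerate}[(N1)]
\itemsep=0mm
\item $X$ is a real Hausdorff locally convex space, with completion $\hat X$ and dual $X^*$. The set of its continuous seminorms is $\PX$. Complex spaces are regarded as real ones.
\item $\Lz$ is the space of sequentially continuous linear operators on $X$. A family $\mathcal F$ of linear operators is \emph{sequentially equicontinuous} if $\sup_{F\in\mathcal F}p(Fx_k)\to0$ whenever $x_k\to0$ and $p\in\PX$.
\item $A\colon\D(A)\subset X\to X$ is a linear operator. The set $\rho_0(A)$ consists of the $\lambda\in\R$ such that $\lambda-A$ is bijective and $R(\lambda,A):=(\lambda-A)^{-1}\in\Lz$.
\item Integrals of piecewise continuous curves are Riemann integrals in $\hat X$.
\item $\{\lambda_n\}_{n\geq1}$ is a sequence in $[1,+\infty)$ tending to $+\infty$, and $h_n:=1/\lambda_n$. We denote by $\Lambda$ the set of pairs of integers $(n,m)$ with $n\geq1$ and $0\leq m\leq\lambda_n$. For $t\in[0,1]$, the notation $(n,m)\to t$ means that $(n,m)\in\Lambda$, $n\to+\infty$ and $mh_n\to t$.
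\item $E$ is a metric space and $\mathbf{ca}(E)$ is the space of finite signed Borel measures on $E$. The symbol $\mathcal S(E)$ stands for any of the spaces $B_b(E)$, $C_b(E)$, $UC_b(E)$ of bounded functions that are, respectively, Borel, continuous, uniformly continuous.
\item On $\mathcal S(E)$ we set $\sigma:=\sigma(\mathcal S(E),\mathbf{ca}(E))$. The topology $\tk$ is the supremum of $\sigma$ and of the topology of uniform convergence on compact sets.
\end{enumerate}

\section{$C_0$-sequentially continuous semigroups}\label{sec:main}

\subsection{Integration of curves and uniform boundedness}

\begin{Remark}\label{rem:basic}
We use the following facts freely. Let $L\in\Lz$. Then $L$ maps bounded sets to bounded sets and continuous curves to continuous curves. If $X$-valued functions $u_n$ converge uniformly to an $X$-valued function $u$, then $Lu_n\to Lu$ uniformly; to see this, apply $L$ to the null sequences $u_n(s_n)-u(s_n)$. If $u$ is a continuous curve and $\int_0^au\in X$, then $L\int_0^au=\int_0^aLu$, by Riemann sums. Finally, a continuous curve with a continuous right derivative is of class $C^1$, as one sees by composing with elements of $X^*$ and integrating.
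\end{Remark}

The next condition, which already occurs in \cite{Komatsu}, is assumed only where we say so. It holds in sequentially complete spaces and in all the function spaces of Section~\ref{sec:fun}.

\begin{Assumption}\label{ass}
The integral of every continuous curve $[0,1]\to X$ belongs to $X$.
\end{Assumption}

It yields a version of the classical Banach--Mackey theorem.

\begin{Lemma}\label{lem:ubp}
Under Assumption~\ref{ass}, a pointwise bounded family $\mathcal Q$ of sequentially continuous seminorms on $X$ is uniformly bounded on bounded sets.
\end{Lemma}
\begin{proof}
Otherwise there is a bounded sequence $\{x_k\}_{k\geq1}$ with $\sup_{q\in\mathcal Q}q(x_k)\geq5^k$. Choose continuous functions $\chi_k$ vanishing outside $(2^{-k},2^{1-k})$, with $0\leq\chi_k\leq2^{k+1}$ and $\int\chi_k=1$. For $c\in\ell^\infty$, the curve $\sum_k4^{-k}c_k\chi_kx_k$ is continuous on $[0,1]$. Hence its integral $\Phi c:=\sum_k4^{-k}c_kx_k$ lies in $X$. The map $\Phi\colon\ell^\infty\to X$ is linear and continuous, so the seminorms $q\circ\Phi$ are continuous. The Banach--Steinhaus theorem gives $\sup_{q}q(x_k)\leq C4^k$, a contradiction.
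\end{proof}

\subsection{Generators of $C_0$-sequentially continuous semigroups}

\begin{Definition}
A family $T=\{T_t\}_{t\in\R^+}\subset\Lz$ is a \emph{$C_0$-sequentially continuous semigroup} if $T_0=I$, $T_{t+s}=T_tT_s$ for $t,s\geq0$, and every orbit $t\mapsto T_tx$ is continuous. It is \emph{bounded} if every orbit is bounded. Its \emph{generator} is $Ax:=\lim_{h\to0^+}(T_hx-x)/h$, defined where the limit exists in $X$.
\end{Definition}

The bounded case is the class introduced in \cite[Subsection~3.8]{FR}. For $\varphi\in C([0,a])$ we write
\[
T(\varphi)x:=\int_0^a\varphi(s)T_sx\,ds,\qquad V_ax:=\int_0^aT_sx\,ds .
\]

\begin{Proposition}\label{prop:basic}
Let $T$ be a $C_0$-sequentially continuous semigroup with generator $A$.
\begin{enumerate}[(i)]
\item If $x\in\D(A)$, then $t\mapsto T_tx$ is a $C^1$ curve with values in $\D(A)$ and derivative $AT_tx=T_tAx$.
\end{enumerate}
Under Assumption~\ref{ass} the following also hold, for every $a>0$.
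\begin{enumerate}[(i)]
\setcounter{enumi}{1}
\item If $B_k\subset X$ are finite sets and $\max_{y\in B_k}p(y)\to0$ for all $p\in\PX$, then $\int_0^a\max_{y\in B_k}p(T_sy)\,ds\to0$ for all $p\in\PX$. In particular $V_a\in\Lz$.
\item If $\varphi\in C^1([0,a])$ and $x\in X$, then $T(\varphi)x\in\D(A)$ and
\[
AT(\varphi)x=\varphi(a)T_ax-\varphi(0)x-T(\varphi')x .
\]
For $x\in\D(A)$ this vector equals $T(\varphi)Ax$.
\item $A$ is sequentially closed and $\D(A)$ is sequentially dense.
\end{enumerate}
\end{Proposition}
\begin{proof}
\emph{(i)} Apply $T_t$ to $(T_hx-x)/h$ and use Remark~\ref{rem:basic}.

\emph{(ii)} The integrands tend to $0$ pointwise. They are uniformly bounded by Lemma~\ref{lem:ubp}, applied to $\{p\circ T_s\}_{s\leq a}$ and to the bounded set $\bigcup_kB_k$.

\emph{(iii)} Differentiate $T_hT(\varphi)x=\int_h^{a+h}\varphi(s-h)T_sx\,ds$ at $h=0$. For $x\in\D(A)$, integrate by parts in $T(\varphi)Ax$.

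\emph{(iv)} We have $\D(A)\ni kV_{1/k}x\to x$. Next, let $x_k\to x$ and $Ax_k\to y$. From $T_ax_k-x_k=V_aAx_k$ and \emph{(ii)} we get $T_ax-x=V_ay$. Dividing by $a$ and letting $a\to0^+$ gives $x\in\D(A)$ and $Ax=y$.
\end{proof}

Without equicontinuity, the usual differentiation of $s\mapsto T_{t-s}u(s)$ is not justified. We use instead a scalar lemma. It is a variant of a problem of Baire, treated for jointly continuous functions in \cite{CR} and solved on the whole plane in \cite{MM}. We prove the version that we need.

\begin{Lemma}\label{lem:baire}
Let $f,g\colon\R^+\times\R^+\to\R$ be separately continuous, with $\partial_tf=\partial_sf=g$ at every point of $\Omega:=(0,+\infty)^2$. Then $f(t,0)=f(0,t)$ for all $t\geq0$.
\end{Lemma}
\begin{proof}
Let $G\subset\Omega$ be the open set of points near which $f$ is a function of $t+s$. Both $f$ and $g$ are constant on each segment of slope $-1$ contained in $G$.

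Suppose that $F:=\Omega\setminus G$ meets some square $(0,L)^2$. The functions
\[
\alpha(t):=\max_{s\in[0,L]}|g(t,s)|,\qquad\beta(s):=\max_{t\in[0,L]}|g(t,s)|
\]
are finite and lower semicontinuous on $[0,L]$. Apply Baire's theorem in $F\cap(0,L)^2$. It gives $M$, a point $P\in F$, and an open square $Q\subset(0,L)^2$ with center $P$ and side $4\delta$, such that
\[
F\cap Q\subset F_1\times F_2,\qquad\text{where }F_1:=\{\alpha\leq M\},\quad F_2:=\{\beta\leq M\}.
\]
Let $Q'$ be the concentric open square with side $2\delta$. We claim that $|g|\leq M$ on $Q'$.

For $(t,s)\in Q'$, the distances $d_1:=d(t,F_1)$ and $d_2:=d(s,F_2)$ are smaller than $\delta$. If one of them is zero, the claim is clear. Otherwise choose $a\in F_1$ with $|a-t|=d_1$. If $d_1<d_2$, the segment from $(t,s)$ to $(a,s+t-a)$ lies in $Q$ and its second coordinate avoids $F_2$. So it lies in $G$, and $|g(t,s)|\leq\alpha(a)\leq M$. The case $d_2<d_1$ is symmetric. If $d_1=d_2$, move $t$ slightly towards $a$ and use the continuity of $g(\cdot,s)$. This proves the claim.

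Thus $f$ is Lipschitz on $Q'$, and $(\partial_t-\partial_s)f=0$ there in the sense of distributions. Hence $P\in G$, a contradiction. Therefore $G=\Omega$, and $f(t,\varepsilon)=f(\varepsilon,t)$ for $t,\varepsilon>0$. Let $\varepsilon\to0^+$.
\end{proof}

\begin{Theorem}\label{th:unique}
Let $T$ be a $C_0$-sequentially continuous semigroup with generator $A$.
\begin{enumerate}[(i)]
\item If $u\in C^1(\R^+,X)$ takes values in $\D(A)$ and $u'=Au$, then $u(t)=T_tu(0)$ for all $t\geq0$.
\item If $S$ is a $C_0$-sequentially continuous semigroup whose generator is a restriction of $A$ with sequentially dense domain, then $S=T$.
\end{enumerate}
\end{Theorem}
\begin{proof}
\emph{(i)} For $x^*\in X^*$, apply Lemma~\ref{lem:baire} to $f(t,s):=x^*(T_tu(s))$ and $g(t,s):=x^*(T_tu'(s))$. Here $\partial_tf=g$ by Proposition~\ref{prop:basic}\emph{(i)}, and $\partial_sf=g$ because $T_t\in\Lz$.

\emph{(ii)} By \emph{(i)}, the operators $S_t,T_t\in\Lz$ agree on a sequentially dense subspace.
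\end{proof}

\subsection{Schemes and their convergence}

\begin{Definition}
A \emph{scheme} for $A$ is a family $\{J_{n,m}\}_{(n,m)\in\Lambda}$ of linear operators on $X$ that leave $\D(A)$ invariant, with $J_{n,0}=I$, and with the following property. For every $x\in\D(A)$, the defects
\begin{align*}
\Delta_{n,m}x&:=\lambda_n(J_{n,m}-J_{n,m-1})x-AJ_{n,m}x,\\
\Delta'_{n,m}x&:=\lambda_n(J_{n,m}-J_{n,m-1})x-J_{n,m}Ax
\end{align*}
tend to $0$ as $n\to+\infty$, uniformly in $1\leq m\leq\lambda_n$.

It is a \emph{resolvent scheme} if in addition, for every $x\in X$, the set $\{J_{n,m}x\}_{(n,m)\in\Lambda}$ is bounded, $J_{n,m}x\in\D(A)$ for $m\geq1$, and $\Delta_{n,m}x\to0$ uniformly in $m$.
\end{Definition}

The model is $J_{n,m}=(\lambda_nR(\lambda_n,A))^m$, for which both defects vanish. Given a scheme, we set
\[
p_t(x):=\limsup_{(n,m)\to t}p(J_{n,m}x),\qquad p\in\PX,\quad t\in[0,1].
\]
This is a half-relaxed limit, as in the theory of viscosity solutions \cite{BP}.

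\begin{Definition}
A scheme is \emph{stable} if the following hold.
\begin{enumerate}[(H1)]
\item For all $p\in\PX$ and $t\in[0,1]$, the seminorm $p_t$ is finite and sequentially continuous.
\item For all $x\in X$ and $t\in[0,1]$, the sequence $\{J_{n,\lfloor t\lambda_n\rfloor}x\}_n$ has a weak cluster point in $X$.
\item For all $p\in\PX$ and $x\in\D(A)$, the numbers $p_t(J_{n,m}x)$ and $p_t(\Delta_{n,m}x)$ are bounded uniformly in $t,n,m$.
\end{enumerate}
\end{Definition}

\begin{Remark}\label{rem:H}
Suppose that all the $p_t$ are finite. By its definition, $t\mapsto p_t(x)$ is upper semicontinuous. By compactness of $[0,1]$, the set $\{J_{n,m}x\}_{(n,m)\in\Lambda}$ is bounded. Hence, on a finite-dimensional subspace $Z$ with a norm $|\cdot|$, we have $p(J_{n,m}z)\leq C|z|$ and $p_t(z)\leq C|z|$. So $(t,z)\mapsto p_t(z)$ is upper semicontinuous on $[0,1]\times Z$, which makes the integrands below measurable.

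For $x\in\D(A)$ the defects also form bounded sets. Therefore, by Lemma~\ref{lem:ubp}, \emph{(H1) implies (H3) under Assumption~\ref{ass}}. If $X$ is sequentially complete and $\D(A)$ is sequentially dense, Theorem~\ref{th:conv} will show that (H1) implies (H2) as well.
\end{Remark}

Within proofs we often drop the index $n$ from $h_n$, $J_{n,m}$ and the defects. The first lemma is an a priori estimate. It rests on the telescoping argument familiar from the Lax equivalence theorem \cite{LR} and from Chernoff's formula (see \cite{Neklyudov} for the equicontinuous setting).

\begin{Lemma}\label{lem:apriori}
Suppose that $A$ has a scheme for which all the $p_t$ are finite. Let $v\colon[0,1]\to\D(A)$ be continuous and piecewise affine, with $v(0)=0$. Then
\[
p(v(t))\leq\int_0^tp_{t-s}\big(v'(s)-Av(s)\big)\,ds\qquad\forall p\in\PX,\ \forall t\in[0,1].
\]
\end{Lemma}
\begin{proof}
The values of $v$ span a finite-dimensional space $Y\subset\D(A)$. Put $Z:=Y+AY$, $M:=\lfloor t\lambda_n\rfloor$ and $y_m:=v(t-mh)$. For $y\in Y$ we have $J_{m-1}y=J_my-hJ_mAy-h\Delta'_my$. Hence
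\begin{align*}
v(t)-J_My_M&=\sum_{m=1}^M(J_{m-1}y_{m-1}-J_my_m)\\
&=h\sum_{m=1}^MJ_mz_m-h\sum_{m=1}^M\Delta'_my_{m-1},\qquad z_m:=\frac{y_{m-1}-y_m}{h}-Ay_{m-1}.
\end{align*}
Let $n\to+\infty$. Since $y_M\to0$ in $Y$, we have $J_My_M\to0$. The last sum, multiplied by $h$, tends to $0$ because $\Delta'_m\to0$ uniformly in $m$ and on bounded subsets of $Y$. Finally,
\[
p\Big(h\sum_{m=1}^MJ_mz_m\Big)\leq\int_0^{Mh}p\big(J_{\lceil s\lambda_n\rceil}z_{\lceil s\lambda_n\rceil}\big)\,ds .
\]
The $z_m$ are bounded in $Z$, and $z_{\lceil s\lambda_n\rceil}\to(v'-Av)(t-s)$ for all but finitely many $s\in(0,t)$. By Remark~\ref{rem:H}, the integrands are uniformly bounded, and their upper limit is at most $p_s((v'-Av)(t-s))$. The reverse Fatou lemma concludes the proof.
\end{proof}

For $x\in\D(A)$ and $s\in[0,1]$, define
\begin{equation}\label{eq:uvr}
u_n(s):=J_{n,\lfloor s\lambda_n\rfloor}x,\qquad v_n(s):=\int_0^su_n,\qquad r_n(s):=u_n(s)-x-Av_n(s).
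\end{equation}
With $m=\lfloor s\lambda_n\rfloor$ and $\theta=m+1-s\lambda_n\in(0,1]$, we have $v_n(s)=h_n\sum_{j=0}^mJ_{n,j}x-\theta h_nJ_{n,m}x$. The definition of $\Delta_{n,j}$ then gives
\begin{equation}\label{eq:r}
r_n(s)=h_n\sum_{j=1}^m\Delta_{n,j}x-h_nAx+\theta h_nAJ_{n,m}x .
\end{equation}

\begin{Lemma}\label{lem:cauchy}
Suppose that $A$ has a scheme for which all the $p_t$ are finite, and let $x\in\D(A)$.
\begin{enumerate}[(i)]
\item $r_n\to0$ uniformly on $[0,1]$.
\item If (H1) and (H3) hold, then
\begin{equation}\label{eq:eps}
\lim_{n\to+\infty}\int_0^tp_{t-s}(r_n(s))\,ds=0\qquad\forall p\in\PX,\ \forall t\in[0,1].
\end{equation}
\item If \eqref{eq:eps} holds, then $J_{n,m}x$ converges in $\hat X$ as $(n,m)\to t$, for every $t\in[0,1]$.
\end{enumerate}
\end{Lemma}
\begin{proof}
\emph{(i)} Use \eqref{eq:r} and the boundedness of the vectors $AJ_mx=J_mAx+\Delta'_mx-\Delta_mx$, $m\geq1$.

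\emph{(ii)} By \emph{(i)} and (H1), the integrands tend to $0$ pointwise. They are uniformly bounded by \eqref{eq:r} and (H3), since $hAJ_mx=J_mx-J_{m-1}x-h\Delta_mx$ for $m\geq1$ and $\sup_tp_t(Ax)<+\infty$.

\emph{(iii)} The function $v=v_n-v_k$ satisfies $v'-Av=r_n-r_k$. By Lemma~\ref{lem:apriori} and \eqref{eq:eps}, the sequence $\{v_n(s)\}_n$ is Cauchy for each $s$.

Fix $p\in\PX$. Since $J_mx-J_{m-1}x=h(J_mAx+\Delta'_mx)$, there is $L$ such that
\[
p(J_{n,m}x-u_n(s))\leq L(|mh_n-s|+h_n)
\]
for all $n,m,s$. Average over an interval $[a,a+\delta]\subset[0,1]$ containing $t$:
\[
p\Big(J_{n,m}x-\frac{v_n(a+\delta)-v_n(a)}{\delta}\Big)\leq L(|mh_n-t|+\delta+h_n).
\]
So the upper limit of $p(J_{n,m}x-J_{k,l}x)$ as $(n,m)\to t$ and $(k,l)\to t$ is at most $2L\delta$. Since $\delta$ is arbitrary, the claim follows.
\end{proof}

\begin{Theorem}\label{th:conv}
Let $\D(A)$ be sequentially dense, and let $A$ have a scheme satisfying (H1) and (H3). Assume that (H2) holds or that $X$ is sequentially complete. Then there is a $C_0$-sequentially continuous semigroup $T$, whose generator extends $A$, such that
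\begin{equation}\label{eq:euler}
T_tx=\lim_{(n,m)\to t}J_{n,m}x\qquad\forall x\in X,\ \forall t\in[0,1].
\end{equation}
Conversely, if a scheme satisfies \eqref{eq:euler} for some operators $T_t\in\Lz$, then $p_t=p\circ T_t$, and (H1) and (H2) hold.
\end{Theorem}
\begin{proof}
The converse is immediate. We prove the direct statement in four steps.

\step{1} \emph{The limit exists.} Let $x\in X$ and $y\in\D(A)$. By Lemma~\ref{lem:cauchy}, the upper limit of $p(J_{n,m}x-J_{k,l}x)$ as $(n,m)\to t$ and $(k,l)\to t$ is at most $2p_t(x-y)$. This can be made arbitrarily small, by (H1) and sequential density. So \eqref{eq:euler} defines $T_tx\in\hat X$.

This vector is the limit of the sequence in (H2). Hence it lies in $X$ if $X$ is sequentially complete. It also does under (H2), since it coincides with any weak cluster point. The operator $T_t$ is linear and $p\circ T_t=p_t$, so $T_t\in\Lz$. Taking $m=0$ gives $T_0=I$.

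\step{2} \emph{The orbits are regular.} Given $x,t,p$ and $\varepsilon>0$, there is $j$ such that $p(J_{n,m}x-T_tx)\leq\varepsilon$ whenever $n\geq j$ and $|mh_n-t|\leq1/j$. Then $p(T_sx-T_tx)\leq\varepsilon$ for $|s-t|<1/j$. Thus the orbits are continuous on $[0,1]$. By compactness, $J_{n,\lfloor s\lambda_n\rfloor}x\to T_sx$ uniformly in $s\in[0,1]$.

For $y\in\D(A)$ we can therefore pass to the limit in $J_my-y=h\sum_{i=1}^m(J_iAy+\Delta'_iy)$, and we obtain
\begin{equation}\label{eq:int}
T_ty-y=\int_0^tT_sAy\,ds\qquad\forall t\in[0,1].
\end{equation}

\step{3} \emph{The semigroup law holds on $[0,1]$.} Let $x\in\D(A)$, and let $a,b\geq0$ with $t:=a+b\leq1$. We use the notation \eqref{eq:uvr}. The function $v_n$ is piecewise affine, with values in a finite-dimensional subspace of $\D(A)$. By \eqref{eq:int}, the curve $s\mapsto T_{t-s}v_n(s)$ is continuous and piecewise $C^1$, with derivative $T_{t-s}(x+r_n(s))$. Hence
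\[
\int_0^bT_au_n(s)\,ds=T_av_n(b)=\int_0^bT_{t-s}\big(x+r_n(s)\big)\,ds .
\]
Let $n\to+\infty$, using Step~2 and Remark~\ref{rem:basic} on the left and \eqref{eq:eps} on the right. We get
\[
\int_0^bT_aT_sx\,ds=\int_0^bT_{a+s}x\,ds .
\]
For $a<1$, differentiation in $b$ gives $T_aT_bx=T_{a+b}x$; for $a=1$ this is trivial. The identity extends to all $x\in X$ by sequential density.

\step{4} \emph{Extension to $\R^+$.} Put $T_t:=(T_{t/N})^N$ for any positive integer $N\geq t$. By Step~3 this does not depend on $N$ and defines a semigroup in $\Lz$. Its orbits are continuous, because $T_{k+s}x=T_s(T_kx)$ for $k\in\N$ and $s\in[0,1]$. Its generator extends $A$ by \eqref{eq:int}.
\end{proof}

\subsection{Generation of $C_0$-sequentially continuous semigroups}

We begin with the statement that needs no growth bound. The truncated Laplace transforms used in its proof go back to \=Ouchi \cite{Ouchi}.

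\begin{Theorem}\label{th:gen}
Let $X$ be any Hausdorff locally convex space, and let $\D(A)$ be sequentially dense. The following are equivalent.
\begin{enumerate}[(i)]
\item $A$ is the generator of a $C_0$-sequentially continuous semigroup $T$.
\item $A$ has a stable scheme, and no proper extension of $A$ has one.
\end{enumerate}
Under Assumption~\ref{ass}, they are also equivalent to each of the following.
\begin{enumerate}[(i)]
\setcounter{enumi}{2}
\item $A$ is sequentially closed and has a stable scheme.
\item $A$ is sequentially closed, it has a resolvent scheme, and all its resolvent schemes are stable.
\end{enumerate}
When these conditions hold, $T$ is unique, and \eqref{eq:euler} holds for every stable scheme.
\end{Theorem}

Under Assumption~\ref{ass}, sequential density is itself necessary, and stability means (H1) and (H2). If $X$ is sequentially complete, stability means just (H1).

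\begin{proof}
\step{1} \emph{A generator has a stable scheme.} Assume \emph{(i)}, and take $\lambda_n=n$ and $J_{n,m}=T_{m/n}$. For $x\in\D(A)$ the two defects coincide, and
\[
T_t\Delta_{n,m}x=n\int_{(m-1)/n}^{m/n}(T_{t+s}-T_{t+m/n})Ax\,ds .
\]
This tends to $0$ uniformly in $m\leq n$ and $t\in[0,1]$. So we have a scheme. It satisfies \eqref{eq:euler}, hence (H1) and (H2). It also satisfies (H3), by the last formula and because $p_t(J_{n,m}x)=p(T_{t+m/n}x)$.

\step{2} \emph{(i)$\Leftrightarrow$(ii).} Assume \emph{(i)}, and let an extension $A'$ of $A$ have a stable scheme. By Theorem~\ref{th:conv}, this scheme converges to a semigroup whose generator extends $A'$. By Theorem~\ref{th:unique}, that semigroup is $T$, so $A'=A$. This proves \emph{(ii)} and the last sentence of the statement.

Assume \emph{(ii)}. By Theorem~\ref{th:conv}, some extension $B$ of $A$ is a generator. By Step~1 it has a stable scheme, so $B=A$.

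\smallskip
For the rest of the proof Assumption~\ref{ass} holds. Clearly \emph{(iv)} implies \emph{(iii)}.

\step{3} \emph{(iii)$\Rightarrow$(i).} Let $T$ be given by Theorem~\ref{th:conv}, with generator $B\supset A$. For $x\in\D(A)$ and $t\leq1$ we have $v_n(t)\to V_tx\in X$ and $Av_n(t)=u_n(t)-x-r_n(t)\to T_tx-x$. By sequential closedness,
\[
V_tx\in\D(A),\qquad AV_tx=T_tx-x .
\]
Since $V_t,T_t\in\Lz$, this extends to all $x\in X$. If $x\in\D(B)$, then $kV_{1/k}x\to x$ and $A(kV_{1/k}x)\to Bx$. Hence $x\in\D(A)$, and $B=A$.

\step{4} \emph{(i) implies that there is a resolvent scheme.} Let $\{\lambda_n\}$ be arbitrary. Set $G_{n,0}:=I$ and, for $m\geq1$,
\[
G_{n,m}x:=\int_0^2\gamma_{n,m}(s)T_sx\,ds,\qquad\gamma_{n,m}(s):=\frac{\lambda_n^ms^{m-1}}{(m-1)!}\,e^{-\lambda_ns}.
\]
We have $\gamma_{n,1}(0)=\lambda_n$ and $\gamma'_{n,1}=-\lambda_n\gamma_{n,1}$. For $m\geq2$ we have $\gamma_{n,m}(0)=0$ and $\gamma'_{n,m}=\lambda_n(\gamma_{n,m-1}-\gamma_{n,m})$. By Proposition~\ref{prop:basic}\emph{(iii)}, $G_{n,m}X\subset\D(A)$ for $m\geq1$, and both defects equal $-\gamma_{n,m}(2)T_2$. For $m\leq\lambda_n$,
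\begin{equation}\label{eq:gamma}
\gamma_{n,m}(2)=\lambda_ne^{-2\lambda_n}2^{m-1}\frac{\lambda_n^{m-1}}{(m-1)!}\leq\lambda_n(2/e)^{\lambda_n}\longrightarrow0 .
\end{equation}
Moreover, $\gamma_{n,m}$ is a probability density on $\R^+$, with mean $mh_n\leq1$ and variance $mh_n^2\leq h_n$. Hence $\{G_{n,m}\}$ is a resolvent scheme, and Chebyshev's inequality gives $G_{n,m}x\to T_tx$ as $(n,m)\to t$.

\step{5} \emph{(i)$\Rightarrow$(iv).} The operator $A$ is sequentially closed by Proposition~\ref{prop:basic}. Let $\{J_{n,m}\}$ be any resolvent scheme, and build $G_{n,m}$ with the same $\lambda_n$. Let $x\in X$, $1\leq j,l\leq\lambda_n$ and $y:=J_lx\in\D(A)$. Then
\[
J_{l-1}x=y-hAy-h\Delta_lx,\qquad G_j(y-hAy)=G_{j-1}y-h\gamma_j(2)T_2y .
\]
Using this with $l=m-j+1$, we obtain
\begin{align*}
J_mx-G_mx&=\sum_{j=1}^m(G_{j-1}J_{m-j+1}x-G_jJ_{m-j}x)\\
&=h\sum_{j=1}^m\gamma_j(2)T_2J_{m-j+1}x+h\sum_{j=1}^mG_j\Delta_{m-j+1}x .
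\end{align*}
The first term tends to $0$ uniformly in $m$, by \eqref{eq:gamma} and the boundedness of $\{T_2J_{n,l}x\}$. Since $h\sum_{j\geq1}\gamma_j\equiv1$, the seminorm $p$ of the second term is at most
\[
\int_0^2\max_{1\leq l\leq\lambda_n}p(T_s\Delta_{n,l}x)\,ds ,
\]
which tends to $0$ by Proposition~\ref{prop:basic}\emph{(ii)}. So $\{J_{n,m}\}$ satisfies \eqref{eq:euler}. It is stable by Theorem~\ref{th:conv} and Remark~\ref{rem:H}.
\end{proof}

For bounded semigroups, the conditions can be stated in terms of the resolvent alone.

\begin{Theorem}\label{th:HY}
Let $X$ be any Hausdorff locally convex space. Consider the following statements.
\begin{enumerate}[(i)]
\item $A$ is the generator of a bounded $C_0$-sequentially continuous semigroup $T$.
\item $\D(A)$ is sequentially dense, and there are $\lambda_n\in\rho_0(A)$, with $\lambda_n\to+\infty$, such that the operators $J_n:=\lambda_nR(\lambda_n,A)$ have these properties: $\{J_n^mx\}_{n\geq1,\,m\geq0}$ is bounded for each $x\in X$, and the scheme $J_{n,m}:=J_n^m$ satisfies (H1) and (H2).
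\end{enumerate}
Statement (ii) implies (i), together with
\begin{equation}\label{eq:bound}
\sup_{t\geq0}p(T_tx)\leq\sup_{n,m}p(J_n^mx)\qquad\forall p\in\PX,\ \forall x\in X .
\end{equation}
If $X$ is sequentially complete, (H2) may be omitted. Under Assumption~\ref{ass}, (i) implies (ii) for every choice of $\{\lambda_n\}$, and $R(\lambda,A)$ is the Laplace transform of $T$ for all $\lambda>0$.
\end{Theorem}
\begin{proof}
\emph{(ii)$\Rightarrow$(i).} We use the classical renorming argument (cf.\ \cite[Ch.~1, Lemma~5.1]{Pazy}). Fix $p\in\PX$, and set $q_n(x):=\sup_mp(J_n^mx)$ and $q:=\sup_nq_n$. Let $\lambda_k\leq\lambda_n$ and $\theta:=\lambda_k/\lambda_n$. The resolvent equation reads $J_k=\theta J_n+(1-\theta)J_nJ_k$, so
\[
q_n(J_kx)\leq\theta q_n(x)+(1-\theta)q_n(J_kx).
\]
Hence $q_n(J_kx)\leq q_n(x)$, and so $q_k\leq q_n$. It follows that $q=\lim_nq_n$ and that $q(J_kx)\leq q(x)$ for all $k$.

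Since $p_t\leq q$ and the defects vanish, (H3) holds. Theorem~\ref{th:conv} gives a semigroup $T$ with generator $B\supset A$. The seminorm $q$ is sequentially lower semicontinuous, so \eqref{eq:euler} yields $q(T_tx)\leq q(x)$ for $t\leq1$. By the semigroup law this holds for all $t$, which proves \eqref{eq:bound}.

The operator $R:=R(\lambda_1,A)\in\Lz$ commutes with each $J_n$, hence with each $T_t$. For $x\in\D(B)$ we get $RBx=BRx=ARx=\lambda_1Rx-x$. Thus $x\in\D(A)$, and $B=A$.

\emph{(i)$\Rightarrow$(ii).} For $\lambda>0$, put $R_\lambda x:=\int_0^{+\infty}e^{-\lambda t}T_tx\,dt$. The substitution $s=e^{-\lambda t/2}$ turns this into the integral of a continuous curve on $[0,1]$, so $R_\lambda x\in X$. Lemma~\ref{lem:ubp} and dominated convergence give $R_\lambda\in\Lz$.

Apply Proposition~\ref{prop:basic}\emph{(iii)} to $\varphi(s)=e^{-\lambda s}$ on $[0,k]$ and let $k\to+\infty$. Since $A$ is sequentially closed, we find $R_\lambda=(\lambda-A)^{-1}$. The operator $\lambda R_\lambda$ does not increase the seminorms $x\mapsto\sup_tp(T_tx)$, so $\{J_n^mx\}_{n,m}$ is bounded. Thus $\{J_n^m\}$ is a resolvent scheme. The domain is sequentially dense by Proposition~\ref{prop:basic}, and the scheme is stable by Theorem~\ref{th:gen}.
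\end{proof}

\subsection{Relationship with sequentially equicontinuous semigroups}

Suppose that $\{J_n^m\}_{n,m}$ is sequentially equicontinuous. Then the right-hand side of \eqref{eq:bound} is a finite, sequentially continuous seminorm, and it dominates every $p_t$. So (H1) holds, and \eqref{eq:bound} makes $T$ sequentially equicontinuous. The existence part of \cite[Theorem~3.38]{FR} is therefore a special case of Theorem~\ref{th:HY}.

Following \cite{FR}, we call $T$ \emph{$C_0$-sequentially locally equicontinuous} if $\{T_t\}_{t\leq a}$ is sequentially equicontinuous for every $a>0$.

\begin{Corollary}\label{cor:local}
Let $X$ be sequentially complete. Then $A$ generates a $C_0$-sequentially locally equicontinuous semigroup if and only if $A$ is sequentially closed, $\D(A)$ is sequentially dense, and $A$ has a sequentially equicontinuous scheme. The scheme can then be chosen to be a resolvent scheme.
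\end{Corollary}
\begin{proof}
Such a scheme satisfies (H1), so Theorem~\ref{th:gen} applies. For $k\in\N$ and $t\leq1$ we have $p(T_{k+t}x)\leq\sup_{\Lambda}p(J_{n,m}T_kx)$, which gives sequential local equicontinuity. For the converse, use Proposition~\ref{prop:basic}\emph{(iv)} and the bound $p(G_{n,m}x)\leq\sup_{s\leq2}p(T_sx)$.
\end{proof}

The asymptotic resolvents of \cite{Ouchi} commute with $A$, depend smoothly on $\lambda$, and have exponentially small remainders. Corollary~\ref{cor:local} needs only a sequence of values of $\lambda$, no exact commutation, and no rate of decay for the defects.

\subsection{Examples and counterexamples}

The first two examples are covered by our theorems and are not sequentially locally equicontinuous.

\begin{Example}
Let $X=\ell^2\times\ell^1$ with its weak topology, which is sequentially complete. Define
\[
T_t(a,b):=\Big(\{e^{-2^kt}a_k\}_k,\ \{e^{-2^kt}(b_k+2^kt\,a_k)\}_k\Big).
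\]
Since $\sup_{t}\sum_k(2^kt)^2e^{-2^{k+1}t}<+\infty$, these operators are uniformly bounded in norm. They form a $C_0$-semigroup for the norm, hence a bounded $C_0$-sequentially continuous semigroup on $X$. The unit vectors $(e_k,0)$ tend to $0$ in $X$, whereas the functional $(a,b)\mapsto\sum_jb_j$ takes the value $1/e$ at $T_{2^{-k}}(e_k,0)$. So Theorem~\ref{th:HY} strictly extends the theorem of \cite{FR} even on sequentially complete spaces.
\end{Example}

\begin{Example}
Let $X$ be the Fr\'echet space $C(\R)$, endowed with its weak topology, and let $T_tf=f(\cdot+t)$. This space is not sequentially complete, but it satisfies Assumption~\ref{ass}, by the argument of Lemma~\ref{lem:fun} below. Every real number is an eigenvalue of the generator, so there is no resolvent. The tent functions $f_k$ of height $1$ on $[0,2/k]$ tend to $0$ in $X$, while $T_{1/k}f_k(0)=1$. All four statements of Theorem~\ref{th:gen} hold.
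\end{Example}

The remaining examples concern the hypotheses.

\begin{Example}
Condition (H2) cannot be dropped, even under Assumption~\ref{ass} and sequential equicontinuity. Let $X$ be the complexification of $(UC_b(\R),\tk)$ (see Lemma~\ref{lem:fun}), and let $Af(\xi)=i\xi^2f(\xi)$ on its maximal domain. Then $(nR(n,A))^m$ is the multiplication by $(1-i\xi^2/n)^{-m}$. These operators are sequentially equicontinuous, and $nR(n,A)f\to f$ for every $f$. A semigroup generated by $A$ would be the multiplication by $e^{it\xi^2}$ on $\D(A)$, hence on $X$. But $e^{i\xi^2}$ is not uniformly continuous.
\end{Example}

\begin{Example}
It is not enough that the defects be bounded. Let $A$ be the left shift on $X=\R^\N$, and take $J_{n,m}=I$. Both defects equal the continuous operator $-A$. Let $\psi\not\equiv0$ be smooth on $\R^+$, with $\psi^{(k)}(0)=0$ for all $k\geq0$. Then $u=\{\psi^{(k)}\}_{k\geq0}$ solves $u'=Au$ with $u(0)=0$. By Theorem~\ref{th:unique}\emph{(i)}, $A$ is not a generator.
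\end{Example}

\begin{Example}
Uniqueness fails without density of the domain. Let $X$ be the space of continuous, piecewise affine functions on $\R$ with compact support, with the sup-norm. The semigroups $f\mapsto f(\cdot+t)$ and $f\mapsto f(\cdot+2t)$ have the same generator, whose domain is $\{0\}$.

Uniqueness also fails if the orbits are required to be continuous only at $t=0$. Let $X$ be the space of right-continuous functions on $[0,2)$, with pointwise convergence. Consider the composition semigroups of the flows
\[
\xi\mapsto(\xi+t)\bmod2,\qquad\xi\mapsto\lfloor\xi\rfloor+\big((\xi+t)\bmod1\big).
\]
They are different and consist of continuous operators. For each $\xi$, both flows equal $\xi+t$ when $t$ is small. So the orbits are continuous at $0$ and the generators coincide. The common domain contains the right-continuous step functions, which are sequentially dense.
\end{Example}

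\section{Generation in functional spaces}\label{sec:fun}

We use the following facts from \cite[Subsection~4.1]{FR}. The bounded sets of $\mathcal S(E)$ for $\sigma$ and for $\tk$ are the norm bounded ones. A sequence converges in $\sigma$ if and only if it is norm bounded and converges pointwise. It converges in $\tk$ if and only if it is norm bounded and converges uniformly on compact sets. The space $(C_b(E),\tk)$ is sequentially complete.

\begin{Lemma}\label{lem:fun}
The spaces $(\mathcal S(E),\sigma)$ and $(\mathcal S(E),\tk)$ satisfy Assumption~\ref{ass}.
\end{Lemma}
\begin{proof}
A continuous curve $u$ on $[0,1]$ is norm bounded. Its Riemann sums converge boundedly and pointwise to the Borel function $f(\xi):=\int_0^1u(t)(\xi)\,dt$. In the case of $C_b(E)$, dominated convergence gives $f(\xi_k)\to f(\xi)$ whenever $\xi_k\to\xi$. In the case of $UC_b(E)$, it gives $f(\xi_k)-f(\xi'_k)\to0$ whenever $d(\xi_k,\xi_k')\to0$. So $f\in\mathcal S(E)$, and the sums converge to $f$ in $\sigma$. If $u$ is $\tk$-continuous, the sums are also uniformly Cauchy on compact sets, so they converge in $\tk$.
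\end{proof}

By \cite[Subsection~4.3]{FR}, the $\pi$-semigroups of \cite{Priola} are, up to a factor $e^{\alpha t}$, the bounded $C_0$-sequentially continuous semigroups on $(UC_b(E),\sigma)$. We use the same name on $C_b(E)$. By Lemma~\ref{lem:fun}, Theorem~\ref{th:HY} characterizes their generators for every metric space $E$. In the two main cases the characterization can be simplified, by means of three classical results.
\begin{enumerate}[(a)]
\item A $\sigma$-sequentially continuous linear functional on $C_b(E)$ or on $UC_b(E)$ is the integral with respect to some $\mu\in\mathbf{ca}(E)$ (Daniell--Stone; see \cite[Section~7.8]{Bogachev}).
\item If $\mu_n\in\mathbf{ca}(E)$ and $\int f\,d\mu_n$ converges for every $f\in C_b(E)$, then the limit is $\int f\,d\mu$ for some $\mu\in\mathbf{ca}(E)$ (A.~D.~Alexandrov; see \cite[Theorem~8.7.1]{Bogachev}).
\item If $E$ is complete and separable, (b) holds with $UC_b(E)$ in place of $C_b(E)$ (Pachl \cite{Pachl}).
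\end{enumerate}

\begin{Theorem}\label{th:pi}
Let $X=(C_b(E),\sigma)$ with $E$ any metric space, or let $X=(UC_b(E),\sigma)$ with $E$ complete and separable. For $M\geq1$, the following are equivalent.
\begin{enumerate}[(i)]
\item $A$ generates a $\pi$-semigroup $T$ with $|T_tf|_\infty\leq M|f|_\infty$ for all $t,f$.
\item There are $\lambda_n\in\rho_0(A)$, with $\lambda_n\to+\infty$, such that $J_n:=\lambda_nR(\lambda_n,A)$ satisfies $|J_n^mf|_\infty\leq M|f|_\infty$ for all $n,m,f$, and:
\begin{itemize}
\item[(K)] for every $f\in X$, each sequence in $\{J_n^mf\}_{(n,m)\in\Lambda}$ has a subsequence converging pointwise to an element of $X$.
\end{itemize}
\end{enumerate}
In this case (ii) holds for every choice of $\{\lambda_n\}$.
\end{Theorem}
\begin{proof}
\emph{(i)$\Rightarrow$(ii).} By Theorem~\ref{th:HY}, the resolvent is the Laplace transform of $T$, which gives the norm bound. Moreover \eqref{eq:euler} holds. A sequence in $\Lambda$ has either a constant subsequence or a subsequence along which $(n,m)\to t$ for some $t$. This gives (K).

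\emph{(ii)$\Rightarrow$(i).} We verify statement \emph{(ii)} of Theorem~\ref{th:HY}.

\step{1} Each $p\in\PX$ satisfies $p\leq C|\cdot|_\infty$ for some $C$, so $p_t\leq CM|\cdot|_\infty$. For $f\in\D(A)$, formula \eqref{eq:r} gives $|r_n(s)|_\infty\leq(M+1)h_n|Af|_\infty$. Thus \eqref{eq:eps} holds. By Lemma~\ref{lem:cauchy}\emph{(iii)}, $J_n^mf$ converges in $\hat X$ as $(n,m)\to t$.

\step{2} Let $f\in X$ and $R:=R(\lambda_1,A)$. By (K), every sequence $(n_j,m_j)\to t$ has a subsequence along which $J_{n_j}^{m_j}f$ converges in $X$ to some $g$. Since $R\in\Lz$ commutes with each $J_n$, Step~1 gives
\[
Rg=\lim_{(n,m)\to t}J_n^mRf .
\]
As $R$ is injective, $g$ depends only on $f$ and $t$. Hence $T_tf:=\lim_{(n,m)\to t}J_n^mf$ exists in $X$, and (H2) holds. Comparing $m=0$ and $m=1$ at $t=0$, we get $J_nf\to f$. So $\D(A)$ is sequentially dense.

\step{3} Fix $\xi\in E$ and $t\in[0,1]$. By (a), each functional $f\mapsto J_n^{\lfloor t\lambda_n\rfloor}f(\xi)$ is given by a measure. By (b) or (c), so is $f\mapsto T_tf(\xi)$. Since also $|T_tf|_\infty\leq M|f|_\infty$, dominated convergence shows that $T_t\in\Lz$. This gives (H1).

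Theorem~\ref{th:HY} now yields \emph{(i)}. The norm bound is \eqref{eq:bound} with $p(f)=|f(\xi)|$.
\end{proof}

\begin{Remark}
For $UC_b(E)$, the completeness of $E$ cannot be dropped. Take $E=\R\setminus\{0\}$, identify $UC_b(E)$ with $UC_b(\R)$, and let $A$ be the derivative. Then \emph{(ii)} holds, and $J_n^mf\to f(\cdot+t)$ in norm as $(n,m)\to t$. But the translation by $1$ is not in $\Lz$, because $f\mapsto f(0)$ is not sequentially continuous. By Theorem~\ref{th:gen}, $A$ is not a generator. This also shows that (H1) does not follow from the other conditions in Theorem~\ref{th:HY}\emph{(ii)}.
\end{Remark}

\section{Application to Markov transition semigroups}\label{sec:trans}

By a \emph{Feller resolvent} on $E$ we mean a family of kernels $\{U_\lambda\}_{\lambda>0}$ that satisfies the resolvent equation, and such that each $\lambda U_\lambda$ is a probability kernel mapping $C_b(E)$ injectively into itself. A Markov transition function $\{\mu_t\}_{t\geq0}$, with $\mu_0(\xi,\cdot)=\delta_\xi$, is \emph{stochastically continuous and Feller} if $\int f\,d\mu_t(\xi,\cdot)$ is separately continuous in $t$ and $\xi$ for each $f\in C_b(E)$.

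\begin{Corollary}
A Feller resolvent on a metric space $E$ is the Laplace transform of a stochastically continuous Feller transition function if and only if the operators $J_n=nU_n$ satisfy (K) in $C_b(E)$. This is the case if $E$ is separable and, for each $f\in C_b(E)$, the functions $\{(nU_n)^mf\}_{m\leq n}$ are equicontinuous at every point.
\end{Corollary}
\begin{proof}
By injectivity and the resolvent equation, there is an operator $A$ on $C_b(E)$ with $U_\lambda=(\lambda-A)^{-1}$. Kernel operators are $\sigma$-sequentially continuous, so $(0,+\infty)\subset\rho_0(A)$.

If (K) holds, Theorem~\ref{th:pi} gives a $\pi$-semigroup $T$ with Laplace transform $U_\lambda$. By \eqref{eq:euler}, each $T_t$ is positive and $T_t1=1$. By (a), it is given by a probability kernel. Conversely, a transition function as in the statement defines a $\pi$-semigroup whose generator has resolvent $U_\lambda$, so (K) holds. The last assertion follows from the Arzel\`a--Ascoli theorem.
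\end{proof}

It is known that the resolvent of a transition semigroup may preserve $C_b(E)$ when the semigroup does not (see, e.g., \cite[Example~3.4]{KM}). Our last example shows that this can happen even if $\{\lambda U_\lambda\}_{\lambda\geq1}$ is sequentially equicontinuous and tends to the identity in $\tk$. So, in contrast with contraction semigroups on Banach spaces, the higher powers of the resolvent cannot be left out.

\begin{Example}
For $k\geq1$, let $w_k(\xi):=\min\{1,k^{-1}|\xi|^{-1/2}\}$, with $w_k(0)=1$, and let $w_\infty:=0$. Give $E:=\R\times\{1,2,\dots,\infty\}$ the metric induced by the embedding
\[
(\xi,k)\mapsto(\xi,w_k(\xi)e_k)\in\R\times\ell^2,\qquad e_\infty:=0 .
\]
The image is closed, so $E$ is complete and separable. The function $w(\xi,k):=w_k(\xi)$ belongs to $C_b(E)$. We have $(\xi_j,k_j)\to(\xi,\infty)$ if and only if $\xi_j\to\xi$ and $w(\xi_j,k_j)\to0$. For finite $k$, convergence to $(\xi,k)$ means that $\xi_j\to\xi$ and eventually $k_j=k$.

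Let $\phi_t(\xi,k):=(\xi+t,k)$, let $\eta$ be an exponential random variable with mean $1$, and set
\[
\lambda U_\lambda f(z):=\E\,f(\phi_{\eta/\lambda}z).
\]
The weight $|\xi|^{-1/2}$ satisfies Muckenhoupt's $A_1$ condition. More precisely, treating $r\leq|\xi|/2$ and $r>|\xi|/2$ separately, one finds $\frac1r\int_0^r|\xi+t|^{-1/2}dt\leq4|\xi|^{-1/2}$. An exponential law is a mixture of uniform laws on intervals $[0,r]$, so
\[
\E\,w(\phi_{c\eta}z)\leq4w(z)\qquad\forall z\in E,\ \forall c\geq0 .
\]
Consequently, if $z_j\to z$ and $c_j\to c$, then $\phi_{c_j\eta}z_j\to\phi_{c\eta}z$ in probability. Passing to almost surely convergent subsequences, we get
\[
\E\,f_j(\phi_{c_j\eta}z_j)\to\E\,f(\phi_{c\eta}z)\qquad\text{whenever }f_j\to f\text{ in }(C_b(E),\tk).
\]
This shows that $U_\lambda$ preserves $C_b(E)$, that $\lambda U_\lambda f\to f$ in $\tk$ as $\lambda\to+\infty$, and that $\{\lambda U_\lambda\}_{\lambda\geq1}$ is $\tk$-sequentially equicontinuous. In particular, $\{U_\lambda\}$ is a Feller resolvent, and $U_\lambda=R(\lambda,A)$ for an operator $A$ with sequentially dense domain.

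Nevertheless, $A$ generates no $C_0$-sequentially continuous semigroup, either for $\tk$ or for $\sigma$. Otherwise $(nU_n)^nw$ would converge in $C_b(E)$, by Theorem~\ref{th:gen}. By the law of large numbers, its pointwise limit is $w\circ\phi_1$. This function equals $1$ at the points $(-1,k)$, $k<\infty$, and $0$ at their limit $(-1,\infty)$, so it is not continuous.
\end{Example}

\end{document}
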